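\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\bits}{\{0,1\}}
\newcommand{\same}{\mathsf{same}}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\cpy}{copy}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}

\usepackage{hyperref}

\title{Mosaics of orthogonal arrays for rate-one non-malleable codes against small-depth circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study non-malleable codes for an adversary who rewrites the whole codeword with a Boolean circuit of small depth. Codes of rate tending to 1 are known to exist for this adversary, but the known explicit and unconditional constructions have vanishing rate. We give an explicit code of length $n$ which carries $n-O(n^{0.9}\log n)$ message bits. It is non-malleable with error $2^{-n^{\Omega(1/d)}}$ against circuits of any constant depth $d$ and size $2^{n^{\Omega(1/d)}}$. The same code withstands tampering by decision trees of depth $n^{\Omega(1)}$, whereas rate 1 had been reached only for locality below $\log n$. The code is built from two mosaics, that is, from colorings in which every color class is a design. The security bounds are proved for one color class at a time, and so they hold for each individual message.
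\end{abstract}

\section{Introduction}

\subsection{The problem of non-malleable coding}\label{subsect:problem}

A \textit{code} of length $n$ for $k$-bit messages consists of a randomized encoder $\Enc:\bits^k\to\bits^n$ and a deterministic decoder $\Dec:\bits^n\to\bits^k\cup\{\bot\}$ such that $\Dec(\Enc(m))=m$ always holds. The symbol $\bot$ stands for rejection, and $k/n$ is the \textit{rate}. Suppose that Alice stores $\Enc(m)$, that an adversary replaces it by $F(\Enc(m))$, and that Bob decodes the result. If $F$ may overwrite every bit, then Bob can neither correct nor detect the attack. One can still ask that he obtains either $m$ itself or something unrelated to $m$.

This requirement was formalized by Dziembowski, Pietrzak and Wichs \cite{DPW}. Let $\same$ be a further symbol, and set $\cpy(\same,m)=m$ and $\cpy(o,m)=o$ for $o\neq\same$. The code is \textit{non-malleable with error $\varepsilon$} against a family $\mc F$ of functions if for every $F\in\mc F$ there is a random variable $O_F$ on $\bits^k\cup\{\bot,\same\}$ such that
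\begin{equation}\label{eq:def}
    \Dec\bigl(F(\Enc(m))\bigr)\approx_\varepsilon\cpy(O_F,m)\qquad\text{for every }m\in\bits^k.
\end{equation}
Here $\approx_\varepsilon$ means that the probability of any event differs by at most $\varepsilon$ on the two sides. Like semantic security, this is a condition on every message and not on a random one. We call a family of codes \textit{explicit} if, given only $n$, encoding and decoding take time polynomial in $n$. In particular, there is no random setup.

\subsection{Tampering by small-depth circuits}

No code is non-malleable against all functions, since the adversary could decode, change the message and encode again. A natural restriction is to bound the adversary's computing power while leaving her access to the entire codeword. We consider circuits of small depth with gates of unbounded fan-in. They include the class $\mathsf{AC}^0$, as well as all functions whose output bits are computed by shallow decision trees or depend on few input bits.

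By the probabilistic argument of Cheraghchi and Guruswami \cite{CG_capacity}, rates tending to 1 are achievable against all circuits of size $2^{o(n)}$. Explicit codes against small-depth circuits have been constructed in \cite{CL,BDGMT,BGW}, but their rates tend to 0. Explicit codes of rate tending to 1 are known when each tampered bit depends on at most $\xi\log n$ bits, for a constant $\xi<1$ \cite{GMW}.\footnote{All logarithms are to base 2.} To our knowledge, no explicit and unconditional code of positive asymptotic rate was known against $\mathsf{AC}^0$.

We close this gap. Theorem \ref{thm:main} gives a single explicit code of rate $1-O(n^{-0.1}\log n)$ which is non-malleable with error $2^{-\lambda}$ against circuits of depth $d$ and size $2^\lambda$, whenever $\lambda\geq\log n$ and $\lambda^d\leq n^\gamma$. Here $\gamma>0$ is an absolute constant.

\subsection{Non-malleability by mosaics of designs}

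A bound for a uniformly random message turns into a bound for every message at the price of a factor $2^k$ in the error. At rate close to 1 this price cannot be paid. Wiese and Boche \cite{WB} avoid the corresponding loss for wiretap channels and privacy amplification by decoding with the functional form of a \textit{mosaic}. This is a coloring in which every color class is a design. They encode by choosing a random element of a color class, and they prove their security bounds for a single design. We borrow their terminology and, like them, prove our bounds for one color class at a time. Since our adversary is a shallow circuit and there is no public seed, the appropriate designs are orthogonal arrays of high strength.

Our codeword has a long part $x$ and a short part $z$. The long part is a random element of a color class of an \textit{outer mosaic}, disturbed by sparse noise. The short part is a random element of a color class of an \textit{inner mosaic}. Its color is an encoding of a short syndrome of $x$, the \textit{tag}, under a code which is non-malleable against affine maps. The decoder rejects unless the two parts match.

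We call a value of the tampered word \textit{heavy} if the circuit outputs it with probability more than $2^{-n^{0.85}}$ on a uniformly random long part. There are few heavy values, and every color class of the outer mosaic produces them with nearly the same probabilities. Hence they reveal nothing about the message. The same is true for heavy values of the difference between the tampered and the original long part. Such differences amount to additive attacks, which are easy to detect.

The main work is to show that all remaining attacks are rejected. On every color class of the inner mosaic, a shallow circuit acts like one and the same random affine map of the color. This allows us to replace the tag by a dummy. After that the noise in $x$ is independent of $z$, and an adversary who passes the check would be sampling from an error-correcting code with high entropy. Shallow circuits cannot do this.

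\subsection{Related literature}

Chattopadhyay and Li \cite{CL} gave the first explicit codes against $\mathsf{AC}^0$, with length $2^{O(\sqrt k)}$. Ball, Dachman-Soled, Guo, Malkin and Tan \cite{BDGMT} reduced the length to $k^{1+o(1)}$. Ball, Guo and Wichs \cite{BGW} handled decision trees of depth $n^{1/4-o(1)}$ and constant-depth circuits of size $2^{n^{\Omega(1)}}$, again at vanishing rate. Local tampering at vanishing rate was treated earlier in \cite{BDKM}. Against circuits of a fixed polynomial size, rate 1 can be reached with a random setup \cite{CG_capacity,FMVW} or under a hardness assumption \cite{BSS}. The recent rate-one codes of \cite{FKKS} against bounded polynomial depth use a random oracle.

The layout of our code is not new. Combining a long secret-sharing code with a short non-malleable code goes back to Cheraghchi and Guruswami \cite{CG_bitwise}. Sparse noise on the long part is used by Agrawal, Gupta, Maji, Pandey and Prabhakaran \cite{AGMPP} and by Gupta, Maji and Wang \cite{GMW}, whose result is the closest to ours. Codes detecting additive attacks \cite{CDFPW} are already used in \cite{DPW}. Viewed as a code, our outer mosaic is a coset code in the sense of Ozarow and Wyner \cite{OW}. What is new is an analysis that does not depend on locality.

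That analysis borrows several ideas. Restricting a shallow circuit until it becomes affine is due to Viola \cite{Viola} and was applied to tampering in \cite{CL}. Lovett and Viola \cite{LV} combined noise sensitivity with hypercontractivity to show that shallow circuits cannot sample good codes, and Beck, Impagliazzo and Lovett \cite{BIL} made the error exponentially small. Lemma \ref{lem:sampling} and the first step of Proposition \ref{prop:light} are variants of their arguments. A check which is hard to sample also plays a central role in \cite{BSS}. Fooling tests with short output by a union bound over their values appears in \cite{DI}, and the power of bounded independence plus noise is studied in \cite{HLV}. Finally, we use Li's code against affine tampering \cite{Li} and the theorem of Harsha and Srinivasan \cite{HS} as black boxes.

\subsection{Outline}

Section \ref{sect:mosaics} introduces the two mosaics and builds the code from them. Section \ref{sect:sec} recalls the facts about circuits that we need and states the security of the code. The proofs are in Section \ref{sect:proofs}.

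\section{Mosaics of orthogonal arrays}\label{sect:mosaics}

\subsection{Definitions}

Bit strings are added over $\mbb F_2$. A nonempty set $D\subset\bits^N$ is an \textit{orthogonal array of strength $K$} if any $K$ coordinates of a uniformly random element of $D$ are independent uniform bits. Every translate of such a set has the same property.

A \textit{mosaic of orthogonal arrays} on a set $\mc X\subset\bits^N$ is a partition $(D_\alpha)_{\alpha\in\mc A}$ of $\mc X$ into orthogonal arrays of equal size. The elements of $\mc A$ are the \textit{colors}. The \textit{functional form} maps each word of $\mc X$ to its color, and the \textit{randomized inverse} maps $\alpha$ to a uniformly random element of $D_\alpha$. These terms are adapted from \cite{WB}, where the colored objects are pairs of a point and a seed.

From now on, $n$ is sufficiently large. Set $\mu=\lceil\log n\rceil$ and let $\mbb F$ be the field with $2^\mu$ elements. We identify its elements, called \textit{symbols}, with strings of $\mu$ bits through a basis over $\mbb F_2$. Our parameters are
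\begin{align*}
    &M=\bigl\lfloor(n-n^{0.7})/\mu\bigr\rfloor,\qquad N=\mu M,\qquad\ell=n-N,\\
    &K=\lceil n^{0.9}\rceil,\qquad W=\lceil2n^{0.3}\rceil,\qquad\tau=\mu W.
\end{align*}
The long part of a codeword will have $N$ bits and the short part $\ell$ bits. Note that $n^{0.7}\leq\ell\leq2n^{0.7}$.

\subsection{Two auxiliary codes}

The first auxiliary code protects the tag.

\begin{fact}[Li \cite{Li}]\label{fact:Li}
There is an explicit family of codes, one for every length $r$, with $\Omega(r)$ message bits, which is non-malleable with error $2^{-\Omega(r)}$ against all affine maps $\mbb F_2^r\to\mbb F_2^r$.
\end{fact}

We fix such a code $(\Enc_0,\Dec_0)$ of length $r=O(\tau)$ with at least $\tau+2$ message bits and error $\varepsilon_0\leq2^{-2\tau}$. A tag $t\in\bits^\tau$ is represented by the message $\bar t=(t,1,0,\ldots,0)$. The all-zero message represents no tag and will serve as a dummy.

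The second auxiliary code is the algebraic manipulation detection code of \cite{CDFPW}. Set $\mc A=\mbb F^{M-3K}$ and $\sigma=\lceil n^{0.1}\rceil$. Let $\kappa$ be the largest odd integer with $(\kappa+2)\sigma\leq\mu(M-3K)$, and set $k=\kappa\sigma$. We read a message $m\in\bits^k$ as $(m_1,\ldots,m_\kappa)$ over $\mbb F_{2^\sigma}$ and define
\[
    \Enc_1(m)=\Bigl(m,\;\rho,\;\rho^{\kappa+2}+\sum_{i=1}^\kappa m_i\rho^i,\;0,\ldots,0\Bigr)\in\mc A,
\]
where $\rho\in\mbb F_{2^\sigma}$ is uniformly random. The decoder $\Dec_1$ returns the first component of a word of this form and rejects all other words.

\begin{fact}[\cite{CDFPW}]\label{fact:AMD}
For every $m$ and every nonzero $a\in\mc A$,
\[
    \Pr\bigl[\Dec_1(\Enc_1(m)+a)\neq\bot\bigr]\leq(\kappa+1)2^{-\sigma}.
\]
\end{fact}

Indeed, if $a$ leaves the final zeros intact, then acceptance is a polynomial equation in $\rho$ of degree at most $\kappa+1$. If $a$ shifts $\rho$, then the coefficient of $\rho^{\kappa+1}$ is nonzero because $\kappa$ is odd. If it does not, then the coefficients are the remaining components of $a$.

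\subsection{Two mosaics from Reed--Solomon codes}

For $j\leq L\leq n$, let $\RS_j(L)\subset\mbb F^L$ consist of the evaluations of the polynomials of degree less than $j$ at $L$ fixed distinct points. A \textit{syndrome map of order $w$} on $\mbb F^L$ is an $\mbb F$-linear map onto $\mbb F^w$ with kernel $\RS_{L-w}(L)$.

\begin{lem}\label{lem:syndrome}
A syndrome map of order $w$ on $\mbb F^L$ has the following properties.
\begin{enumerate}
    \item Two distinct words with the same image differ in more than $w$ bits.
    \item Every nonempty sum of output bits depends on more than $L-w$ input bits.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel has minimum distance $w+1$ in symbols, which gives the first claim. It follows that the map is bijective on the words supported on any given $w$ symbols. So a nonempty sum of output bits depends on at least one out of any $w$ symbols.
\end{proof}

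\paragraph{The outer mosaic.} Let $\mc C=\RS_{M-2K}(M)\subset\bits^N$. Define the linear map $f:\mc C\to\mc A$ by letting $f(c)$ be the vector of the coefficients of degrees $K,\ldots,M-2K-1$ of the polynomial behind $c$. Set $D_\alpha=f^{-1}(\alpha)$. A random element of $D_\alpha$ has $K$ independent uniform low-order coefficients, so any $K$ of its symbols are independent and uniform. Thus $(D_\alpha)_{\alpha\in\mc A}$ is a mosaic of orthogonal arrays of strength $K$.

The \textit{tag} of $x\in\bits^N$ is $Tx\in\bits^\tau$, where $T$ is a syndrome map of order $W$ on $\mbb F^M$. Since $W\leq2K$, we have $Tc=0$ for all $c\in\mc C$.

\paragraph{The inner mosaic.} Let $G:\bits^\ell\to\bits^r$ apply a syndrome map of order $\lceil r/\mu\rceil$ to the first $\lfloor\ell/\mu\rfloor$ symbols of its input and keep the first $r$ bits of the result. By Lemma \ref{lem:syndrome},
\begin{equation}\label{eq:Gweight}
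    \text{every nonempty sum of bits of }Gz\text{ depends on at least }\ell/(2\mu)\text{ bits of }z.
\end{equation}
Hence the fibers $G^{-1}(y)$ form a mosaic of orthogonal arrays with color set $\bits^r$. To \textit{store} a message $w$ of the code $\Enc_0$ means to draw $y=\Enc_0(w)$ and then to draw $z$ uniformly from $G^{-1}(y)$.

\subsection{The construction}\label{subsect:constr}

Let $p=2^{-\lceil0.1\log n\rceil}$, so that $n^{-0.1}/2\leq p\leq n^{-0.1}$. The encoder maps $m\in\bits^k$ to the pair $(x,z)$ generated as follows.
\begin{enumerate}[label=(E\arabic*), leftmargin=*]
    \item Draw the color $\alpha=\Enc_1(m)$, and draw $c$ uniformly from $D_\alpha$.
    \item Draw $e\in\bits^N$ with independent bits, each equal to 1 with probability $p/2$. If $e$ has more than $K$ ones, replace it by 0. Set $x=c+e$.
    \item Let $z$ store $\bar t$, where $t=Tx=Te$.
\end{enumerate}
Given $(x',z')$, the decoder proceeds as follows.
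\begin{enumerate}[label=(D\arabic*), leftmargin=*]
    \item Reject unless $\Dec_0(Gz')=\overline{Tx'}$.
    \item Reject unless some $c'\in\mc C$ differs from $x'$ in at most $K$ symbols.
    \item Output $\Dec_1(f(c'))$.
\end{enumerate}

\subsection{Rate and complexity}

\begin{lem}\label{lem:rate}
The maps of Section \ref{subsect:constr} form an explicit code with $k\geq n-4n^{0.9}\log n$.
\end{lem}

\begin{proof}
The code $\mc C$ has minimum distance $2K+1$. Thus $c'$ is unique, and it equals $c$ if nothing was tampered with. In that case (D1) is passed as well, so the output is $m$. The bound on $k$ follows from $k\geq\mu(M-3K)-4\sigma$.

The two fields can be constructed in deterministic polynomial time \cite{Shoup}. The maps $f,T,G$ and the two randomized inverses only need linear algebra. Step (D2) is bounded-distance decoding of a Reed--Solomon code. The noise can be sampled exactly since $p$ is a power of 2, and the auxiliary codes are explicit.
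\end{proof}

\section{Non-malleability from mosaics of orthogonal arrays}\label{sect:sec}

\subsection{Circuits and noise}

Our circuits consist of AND and OR gates of unbounded fan-in and may have several outputs. Negations are free. The \textit{size} is the number of gates, and the \textit{depth} is the largest number of gates on a path. We use three known results. The first is the usual consequence of applying H\aa stad's switching lemma layer by layer.

\begin{fact}[\cite{Hastad,Beame}]\label{fact:switch}
There is a constant $C$ with the following property. Take a circuit of depth $d$ and size at most $s$, and an integer $h\geq1$. Leave each input free independently with a common probability of at most $(Ch)^{-d}$, and give uniformly random values to the other inputs. With probability at least $1-s2^{-h}$, every output is then computed by a decision tree of depth at most $h$ in the free inputs.
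\end{fact}

The second result sharpens theorems of Braverman \cite{Braverman} and Tal \cite{Tal}. The linear dependence on $\log(1/\varepsilon)$ is essential for us.

\begin{fact}[Harsha and Srinivasan \cite{HS}]\label{fact:HS}
There is a constant $C$ with the following property. Take a circuit with $N$ inputs, one output, depth $d$ and size at most $s$, where $s\geq N\geq4$. If $0<\varepsilon\leq1/2$ and $K\geq(\log s)^{Cd}\log(1/\varepsilon)$, then its acceptance probabilities on an orthogonal array of strength $K$ and on $\bits^N$ differ by at most $\varepsilon$.
\end{fact}

The third result is the small-set expansion of the noisy hypercube.

\begin{fact}[{\cite[Section 9.5]{ODonnell}}]\label{fact:hyper}
Let $X$ be uniform on $\bits^N$. Let $\nu$ be independent of $X$, with independent bits each equal to 1 with probability $\beta\leq1/2$. Then every $A\subset\bits^N$ satisfies
\[
    \Pr[X\in A,\;X+\nu\in A]\leq\Pr[X\in A]^{1/(1-\beta)}\leq\Pr[X\in A]^{1+\beta}.
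\]
\end{fact}

\subsection{Security of the code}

\begin{thm}\label{thm:main}
There is a constant $\gamma>0$ such that the following holds for all sufficiently large $n$. The code of Section \ref{subsect:constr} is explicit and has rate at least $1-4n^{-0.1}\log n$. For all integers $d\geq1$ and $\lambda\geq\log n$ with $\lambda^d\leq n^\gamma$, it is non-malleable with error $2^{-\lambda}$ against all functions $\bits^n\to\bits^n$ computed by circuits of depth at most $d$ and size at most $2^\lambda$.
\end{thm}

The first assertion is Lemma \ref{lem:rate}, and the second is shown in Section \ref{sect:proofs}. The mosaics enter through Propositions \ref{prop:affine} and \ref{prop:outer}. Each of them describes the behavior of a circuit on a single color class by a random object which does not depend on the color.

\begin{cor}\label{cor:classes}
For sufficiently large $n$, the code of Section \ref{subsect:constr} is non-malleable
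\begin{enumerate}
    \item with error $2^{-\lfloor n^{\gamma/d}\rfloor}$ against circuits of constant depth $d$ and size $2^{\lfloor n^{\gamma/d}\rfloor}$;
    \item with error $n^{-\log n}$ against circuits of depth $\frac{\gamma\log n}{3\log\log n}$ and size $n^{\log n}$;
    \item with error $2^{-\lfloor n^{\gamma/2}\rfloor}$ against functions each of whose output bits is computed by a decision tree of depth $n^{\gamma/3}$, in particular against functions of locality $n^{\gamma/3}$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\lambda=\lfloor n^{\gamma/d}\rfloor$ for the first claim and $\lambda=\lceil\log^2n\rceil$ for the second. A decision tree of depth $h$ is an OR of at most $2^h$ ANDs, so the third claim follows from the first with $d=2$.
\end{proof}

\paragraph{Interpretation.}

Asymptotically, non-malleability against small-depth circuits costs no rate, even for explicit codes. The code does not depend on $d$ or $\lambda$, so its designer need not know how the adversary trades depth for size. Up to constants, the depth in the second part of the corollary is the one reached in \cite{BDGMT}, and the size in the first part has the same form as in \cite{BGW}.

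\paragraph{Discussion.}

We have not optimized the exponents, and our $\gamma$ is small. In particular, the decision trees in \cite{BGW} may be deeper than ours, so that result is not subsumed. We do not know whether explicit codes of rate tending to 1 can handle decision trees of depth $n^{1/4}$.

\section{Proofs of the security results}\label{sect:proofs}

Fix $d$ and $\lambda$ as in Theorem \ref{thm:main} and set $h=7\lambda$. We call a circuit \textit{small} if it has depth at most $d+6$ and size at most $2^{5\lambda}$. Let $C\geq1$ be valid in Facts \ref{fact:switch} and \ref{fact:HS}, and put $\gamma=1/(1400C)$. Since $\lambda\geq\log n$ is large, both $(Ch)^{d+6}$ and $(5\lambda)^{C(d+6)}$ are at most $\lambda^{14Cd}\leq n^{0.01}$. In particular $h\leq n^{0.01}$, and the two facts take the following form.
\begin{enumerate}[leftmargin=3em]
    \item[(S)] Leave each input of a small circuit free with probability $n^{-0.01}$ and fix the others uniformly at random. Except with probability $2^{-2\lambda}$, all outputs become decision trees of depth at most $h$.
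    \item[(B)] The acceptance probabilities of a small circuit on an orthogonal array of strength $K$ and on $\bits^N$ differ by at most $2^{-n^{0.89}}$.
\end{enumerate}

\subsection{Circuits on the inner mosaic}

We first show that tampering with the short part is as good as affine tampering with its color.

\begin{prop}\label{prop:affine}
Let $\Psi$ be a small circuit with $\ell$ inputs and at most $2n$ outputs. There is a random affine map $A$ on $\bits^r$ such that for every color $y$ and for $z$ uniform on $G^{-1}(y)$,
\[
    \Psi(z)\approx_\zeta A(y),\qquad\zeta=2\cdot2^{-2\lambda}.
\]
\end{prop}

\begin{proof}
For the moment, let $z$ be uniform on $\bits^\ell$. Form a set $U_1$ by including each coordinate independently with probability $n^{-0.01}$. Form $U_2\subset U_1$ by keeping each element independently with probability $n^{-0.34}$. We reveal bits of $z$ in three stages.

First, reveal the bits outside $U_1$. By (S), except with probability $2^{-2\lambda}$, each output of $\Psi$ is now a decision tree of depth at most $h$. If this fails, we stop. Otherwise we fix such trees, depending only on $U_1$ and the revealed bits, with no variable repeated on a path. Second, reveal the bits in $U_1\setminus U_2$. Third, as long as some tree has depth at least 2 after substituting the revealed bits, take the first such tree. Reveal the variable at its root and the variable at one child of the root. We call this a round.

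At the end, the revealed bits define a subcube $Q$. If the first stage succeeded, then all trees have depth at most 1 on $Q$, and so $\Psi$ is affine on $Q$. For fixed $U_1$ and $U_2$, the possible subcubes partition $\bits^\ell$.

To bound the number of rounds, define a graph on $U_1$. Two distinct variables $i,i'$ are adjacent if, in some tree, $i$ lies on the path of $z$, and $i'$ lies on the path of $z$ or on the path of $z$ with its $i$-th bit flipped. The graph has at most $2n\cdot2h^2\leq4n^{1.02}$ edges, and it is determined by $U_1$ and $z$. In every round, the root variable $i$ lies on the path of $z$, because only revealed variables precede it. The child variable is reached by one of the two values of $z_i$. Hence the rounds yield disjoint edges inside $U_2$. With $j=\lceil n^{0.345}\rceil$, the probability that $U_2$ contains $j$ disjoint edges is at most
\[
    \frac{(4n^{1.02})^j}{j!}\,n^{-0.68j}\leq\left(\frac{12n^{0.34}}{j}\right)^j\leq2^{-j}.
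\]

Next, $U_2$ contains each coordinate independently with probability $n^{-0.35}$. By \eqref{eq:Gweight}, the Chernoff bound and a union bound, every nonempty sum of bits of $Gz$ depends on at least $n^{0.35}/(4\mu)$ variables in $U_2$, except with probability
\[
    2^r\exp\bigl(-n^{0.35}/(16\mu)\bigr)\leq2^{-n^{0.3}}.
\]
Here we used $r=O(n^{0.3}\log n)$. Since $2j<n^{0.35}/(4\mu)$, fewer than $j$ rounds leave every such sum nonconstant on $Q$, and then $G(Q)=\bits^r$.

Call $(U_1,U_2,Q)$ \textit{good} if $\Psi$ is affine on $Q$ and $G(Q)=\bits^r$. We have shown that this happens with probability at least $1-\zeta$. A good subcube meets every color class in exactly $2^{-r}\lvert Q\rvert$ points. Therefore each good triple has the same probability when $z$ is uniform on $G^{-1}(y)$ as when $z$ is uniform on $\bits^\ell$.

Now draw a triple according to the latter distribution. If it is not good, set $A=0$. If it is good, fix an affine map $\phi:\bits^r\to Q$ with $G\phi(y)=y$, and draw $b$ uniformly from the vectors in the kernel of $G$ which are supported on the free coordinates of $Q$. Then $\phi(y)+b$ is uniform on $Q\cap G^{-1}(y)$ for every $y$. The affine map $A(y)=\Psi(\phi(y)+b)$ has the required property.
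\end{proof}

The decoder's check also involves the tampered long part. So we need to know that $\Enc_0$ stays non-malleable in the presence of affine conditions. This is automatic.

\begin{lem}\label{lem:leak}
Let $w,w_0$ be messages of $\Enc_0$, and let $y=\Enc_0(w)$ and $y_0=\Enc_0(w_0)$. Let $B:\bits^r\to\bits^r$ and $H:\bits^r\to\bits^{r'}$ be affine. Then
\begin{equation}\label{eq:leak1}
    \bigl\lvert\Pr[H(y)=0]-\Pr[H(y_0)=0]\bigr\rvert\leq4\varepsilon_0,
\end{equation}
and every message $v\notin\{w,w_0\}$ satisfies
\begin{equation}\label{eq:leak2}
    \bigl\lvert\Pr[H(y)=0,\,\Dec_0(B(y))=v]-\Pr[H(y_0)=0,\,\Dec_0(B(y_0))=v]\bigr\rvert\leq6\varepsilon_0.
\end{equation}
\end{lem}

\begin{proof}
Let $R$ be a uniformly random $r\times r'$ matrix, and tamper with the affine map $B+RH$. The result is $B(y)$ if $H(y)=0$, and it is uniformly distributed otherwise. If $\pi(v)$ denotes the fraction of words which decode to $v$, then the tampered word decodes to $v$ with probability
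\begin{equation}\label{eq:mix}
    \Pr[H(y)=0,\,\Dec_0(B(y))=v]+\pi(v)\Pr[H(y)\neq0].
\end{equation}
For $v\notin\{w,w_0\}$, definition \eqref{eq:def} shows that this probability changes by at most $2\varepsilon_0$ when $y$ is replaced by $y_0$.

There are at least four messages, so some $v^*\notin\{w,w_0\}$ has $\pi(v^*)\leq1/2$. Apply the observation to $v^*$ and to the constant map whose value is a codeword of $v^*$. Then \eqref{eq:mix} equals $\pi(v^*)+(1-\pi(v^*))\Pr[H(y)=0]$, which proves \eqref{eq:leak1}. For general $B$ and $v$, the second summand of \eqref{eq:mix} thus changes by at most $4\varepsilon_0$, and \eqref{eq:leak2} follows.
\end{proof}

\begin{cor}\label{cor:dummy}
Let a small circuit map $z\in\bits^\ell$ to $(x',z',b_0,b_1)\in\bits^N\times\bits^\ell\times\bits^2$, and let $t\in\bits^\tau$. Write $\Pr_t$ for probabilities when $z$ stores $\bar t$, and $\Pr_\circ$ when $z$ stores the dummy. Then
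\begin{align*}
    \Pr\nolimits_t\bigl[\Dec_0(Gz')=\overline{Tx'},\;Tx'\neq t,\;b_0=1\bigr]
    &\leq\Pr\nolimits_\circ\bigl[\Dec_0(Gz')=\overline{Tx'},\;b_0=1\bigr]+5\cdot2^{-2\lambda},\\
    \Pr\nolimits_t\bigl[Tx'=t,\;b_1=1\bigr]
    &\leq\Pr\nolimits_\circ\bigl[Tx'=t,\;b_1=1\bigr]+5\cdot2^{-2\lambda}.
\end{align*}
\end{cor}

\begin{proof}
By Proposition \ref{prop:affine}, we may replace the circuit on both sides by the same random affine map of the color $y$, at a total cost of $2\zeta$. Fix this map. Then $Gz'$, $Tx'$, $b_0$ and $b_1$ are affine functions of $y$, and the second inequality follows from \eqref{eq:leak1}. For the first, apply \eqref{eq:leak2} for each $t'\neq t$, with $v=\bar t'$ and the affine condition $(Tx',b_0)=(t',1)$. This is allowed since $\bar t'$ is neither $\bar t$ nor the dummy. Summing over $t'$ costs at most $6\cdot2^\tau\varepsilon_0\leq2^{-2\lambda}$.
\end{proof}

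\subsection{Circuits on the outer mosaic}

Fix a tampering function $F$ of depth at most $d$ and size at most $2^\lambda$. Writing $F(x,z)=(x',z')$, we define
\[
    \Phi_0(x,z)=(x',z'),\qquad\Phi_1(x,z)=(x'+x,z').
\]
Both maps have circuits of depth at most $d+2$ and size at most $4\cdot2^\lambda$.

Let $X$ be uniform on $\bits^N$ and set $\Delta=n^{0.85}$. For a fixed $z$, a value $v$ of $\Phi_i(\,\cdot\,,z)$ is \textit{heavy} if $\Pr[\Phi_i(X,z)=v]>2^{-\Delta}$, and \textit{light} otherwise. Each of the two maps has at most $2^\Delta$ heavy values. Define $\Lambda_z(x)=(v_0,v_1)$, where $v_i=\Phi_i(x,z)$ if this value is heavy and $v_i=*$ if it is light.

\begin{prop}\label{prop:outer}
For all $\alpha,e,z$ and for $c$ uniform on $D_\alpha$,
\[
    \Lambda_z(c+e)\approx_{\xi}\Lambda_z(X),\qquad\xi=2^{-n^{0.8}}.
\]
\end{prop}

\begin{proof}
The set $D_\alpha+e$ is an orthogonal array of strength $K$. For fixed $v_0$ and $v_1$, the conditions $\Phi_0(x,z)=v_0$ and $\Phi_1(x,z)=v_1$ and their conjunction are checked by small circuits. So (B) applies to them. This covers the values of $\Lambda_z$ with two heavy entries. The indicator of $\Lambda_z(x)=(v_0,*)$ is the indicator of $\Phi_0(x,z)=v_0$ minus at most $2^\Delta$ indicators of conjunctions, and similarly for $(*,v_1)$. The probability of $(*,*)$ is determined by all the others. Hence the distance is at most $5\cdot2^{2\Delta}\cdot2^{-n^{0.89}}\leq\xi$.
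\end{proof}

\subsection{Rejection of light values}

Set $q=n^{-0.72}$ and $q'=2q(1-q)$. The next lemma says that shallow decision trees can only satisfy a tag condition at inputs where their output has a noticeable chance to survive noise.

\begin{lem}\label{lem:sampling}
Let each output bit of $\Phi:\bits^s\to\bits^N\times\bits^\ell$ be computed by a decision tree of depth at most $h$. Let $\mc V\subset\bits^N\times\bits^\ell$ be a set on which the second component determines the tag of the first component. Set
\[
    g(u)=\Pr[\Phi(u+\nu)=\Phi(u)],
\]
where the bits of $\nu$ are independent and equal to 1 with probability $q'$. Then for uniform $u$ and every $\eta>0$,
\[
    \Pr[\Phi(u)\in\mc V,\;g(u)\leq\eta]\leq4\eta.
\]
\end{lem}

\begin{proof}
Call two pairs \textit{near} if their second components agree and their first components differ in at most $n^{0.3}$ bits. Two elements of $\mc V$ which are near to a common pair have the same tag and differ in at most $W$ bits. By Lemma \ref{lem:syndrome}, they are equal.

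Let $\nu_1,\nu_2$ be independent, with independent bits each equal to 1 with probability $q$. Their sum is distributed like $\nu$. For any fixed $u$, adding $\nu_1$ changes a given output bit with probability at most $qh\leq n^{-0.71}$. So the second component changes with probability at most $2n^{-0.01}$. By Markov's inequality, more than $n^{0.3}$ bits of the first component change with probability at most $n^{-0.01}$. Thus $\Phi(u+\nu_1)$ is near $\Phi(u)$ with probability at least $1/2$.

Let $E$ be the set of those $u$ with $\Phi(u)\in\mc V$ and $g(u)\leq\eta$, and let $\theta=2^{-s}\lvert E\rvert$. For $b\in\bits^s$ put
\[
    a(b)=\Pr\bigl[b+\nu_1\in E\text{ and }\Phi(b+\nu_1)\text{ is near }\Phi(b)\bigr].
\]
Let $b$ be uniform. Then $u=b+\nu_1$ is uniform and independent of $(\nu_1,\nu_2)$, and hence $\mbb E[a(b)]\geq\theta/2$. If the event defining $a(b)$ holds both for $\nu_1$ and for $\nu_2$, then $\Phi(b+\nu_1)=\Phi(b+\nu_2)$ by the first paragraph. Therefore
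\[
    \frac{\theta^2}{4}\leq\mbb E[a(b)^2]\leq\Pr[u\in E,\;\Phi(u+\nu_1+\nu_2)=\Phi(u)]\leq\eta\theta.\qedhere
\]
\end{proof}

From now on we omit the replacement of $e$ by 0 in (E2). By the Chernoff bound, this changes the distribution of the codeword by at most $\exp(-K/6)$. We account for this once, at the end.

\begin{prop}\label{prop:light}
Fix a color $\alpha$, and generate $c\in D_\alpha$, $e$, $x$ and $z$ as the encoder does. Then
\[
    \Pr\bigl[F(x,z)\text{ passes \textup{(D1)} and }\Lambda_z(x)=(*,*)\bigr]\leq24\cdot2^{-2\lambda}.
\]
\end{prop}

\begin{proof}
Corollary \ref{cor:dummy} cannot be applied directly, because lightness need not be decidable by a small circuit. We therefore replace lightness by a test with auxiliary noise.

Generate $e$ by choosing a set $S$ which contains each coordinate independently with probability $p$, and letting $e$ be uniform on $S$ and zero elsewhere. Form $S_1\subset S$ by keeping each element independently with probability $n^{-0.01}$. Let $J=2^{3\lambda}$. Given $S_1$, draw $\nu^{(1)},\ldots,\nu^{(J)}$ independently of each other and of all the rest. Each is zero outside $S_1$ and has independent bits on $S_1$, equal to 1 with probability $q'$. For $i\in\{0,1\}$, let $b_i=1$ if
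\[
    \Phi_i(x+\nu^{(j)},z)\neq\Phi_i(x,z)\qquad\text{for all }j\leq J,
\]
and let $b_i=0$ otherwise.

\medskip\noindent\textit{Step 1: light values pass the test.} We claim that for $i\in\{0,1\}$,
\begin{equation}\label{eq:step1}
    \Pr[\Phi_i(x,z)\text{ is light},\;b_i=0]\leq2^{-2\lambda}.
\end{equation}
Write $\nu=\nu^{(1)}$. The left-hand side is at most $J$ times the probability of the event
\begin{equation}\label{eq:coll}
    \Phi_i(x,z)\text{ is light and }\Phi_i(x+\nu,z)=\Phi_i(x,z).
\end{equation}
The word $c$ is independent of $(e,\nu,z)$, since the stored tag is $Te$. So given $(e,\nu,z)$, the word $x$ is uniform on an orthogonal array of strength $K$. The indicator of \eqref{eq:coll} equals the indicator of the collision, minus the indicators that both sides equal $v$, summed over the heavy $v$. Each of these events is checked by a small circuit in $x$. By (B), we may replace $x$ by a uniform $X$ independent of $(\nu,z)$, at a cost of $(2^\Delta+1)2^{-n^{0.89}}\leq2^{-n^{0.8}}$.

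Next we separate $z$ from $\nu$. The bits of $\nu$ are independent and equal to 1 with probability
\[
    \beta=p\,n^{-0.01}q'\geq n^{-0.83}/2.
\]
Given $\nu$, the bits of $e$ are still independent. A bit of $e$ is uniform where $\nu$ is 1. Elsewhere it equals 1 with probability $(p-\beta)/(2-2\beta)$, which lies between $p/4$ and $1/2$. By Lemma \ref{lem:syndrome}, every nontrivial character of $Te$ then has expectation at most $(1-p/2)^{M-W}$ in absolute value. So given $\nu$, the tag is uniform up to an error of $2^\tau(1-p/2)^{M-W}\leq2^{-n^{0.8}}$. At this cost we may assume that $z$ is independent of $(X,\nu)$.

Now fix $z$ and apply Fact \ref{fact:hyper} to each light fiber of $\Phi_i(\,\cdot\,,z)$. Summing over these fibers bounds the probability of \eqref{eq:coll} by $2^{-\beta\Delta}\leq2^{-n^{0.02}/2}$. Altogether, the left-hand side of \eqref{eq:step1} is at most
\[
    2^{3\lambda}\bigl(2^{-n^{0.02}/2}+2\cdot2^{-n^{0.8}}\bigr)\leq2^{-2\lambda},
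\]
because $\lambda\leq n^{0.01}$.

\medskip\noindent\textit{Step 2: the tag is replaced by the dummy.} Let $\mc V_0$ be the set of pairs which pass (D1), and let $\mc V_1$ be the set of pairs whose first component has tag 0. Note that $Tx'=Tx$ holds exactly if $\Phi_1(x,z)\in\mc V_1$. By \eqref{eq:step1}, the probability in the proposition is at most
\begin{equation}\label{eq:two}
    \Pr[\Phi_0(x,z)\in\mc V_0,\;Tx'\neq Tx,\;b_0=1]+\Pr[\Phi_1(x,z)\in\mc V_1,\;b_1=1]+2\cdot2^{-2\lambda}.
\end{equation}
Condition on $c$, $e$, $S$, $S_1$ and all $\nu^{(j)}$. Then $z$ stores the fixed tag $t=Tx$. The map $z\mapsto(x',z',b_0,b_1)$ consists of $J+1$ copies of each $\Phi_i$, a layer of comparisons, a layer of ORs and two ANDs. It has depth at most $d+6$ and size $O(2^{4\lambda})$, so it is small. Corollary \ref{cor:dummy} bounds \eqref{eq:two} by
\begin{equation}\label{eq:ideal}
    \sum_{i=0}^1\Pr\nolimits_\circ[\Phi_i(x,z)\in\mc V_i,\;b_i=1]+12\cdot2^{-2\lambda}.
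\end{equation}
Under $\Pr_\circ$, the short part stores the dummy and is independent of all other variables, whose joint distribution is unchanged.

\medskip\noindent\textit{Step 3: with the dummy, the check fails.} Fix $i$, and condition on $c$, $z$ and $S$. Then $\Phi_i(c+e,z)$ is computed by a small circuit from the uniform bits of $e$ on $S$. Condition further on $S_1$ and on the bits of $e$ outside $S_1$. By (S), except with probability $2^{-2\lambda}$, we obtain a map $\Phi$ of the uniform string $u=e\vert_{S_1}$ whose output bits are decision trees of depth at most $h$.

Both $\mc V_0$ and $\mc V_1$ satisfy the hypothesis of Lemma \ref{lem:sampling}. Given $u$, the probability of $b_i=1$ is $(1-g(u))^J$, with $g$ as in that lemma. Taking $\eta=2^{-2\lambda}$, we get
\[
    \Pr\nolimits_\circ[\Phi_i(x,z)\in\mc V_i,\;b_i=1]\leq2^{-2\lambda}+4\eta+(1-\eta)^J\leq6\cdot2^{-2\lambda}.
\]
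Inserting this into \eqref{eq:ideal} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For a noise vector $e$ and a value $(v_0,v_1)$ of $\Lambda_z$, we define an outcome $o(e,v_0,v_1)$ by the following rules.
\begin{enumerate}
    \item If $v_0\neq*$, the outcome is $\Dec(v_0)$.
    \item Suppose that $v_0=*$, that $v_1=(\delta,z')$, and that the pair $(e+\delta,z')$ passes (D1) and (D2). Let $c_\delta\in\mc C$ be the word found in (D2), and call $a=f(c_\delta)$ the \textit{shift}. The outcome is $\same$ if $a=0$, and $\bot$ otherwise.
    \item In all other cases, the outcome is $\bot$.
\end{enumerate}
The joint distribution of $e$ and $z$ in the encoder depends neither on the message nor on the color $\alpha$. Let $X$ be uniform on $\bits^N$ and independent of them, and set
\[
    O_F=o\bigl(e,\Lambda_z(X)\bigr).
\]
We show that this random variable satisfies \eqref{eq:def}.

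Fix a message $m$, and compare $\Dec(F(x,z))$ with $\cpy(o(e,\Lambda_z(x)),m)$. They agree if $v_0\neq*$. Suppose that $v_0=*$ and $v_1=(\delta,z')$. Then the tampered word is $(c+e+\delta,z')$. Since $Tc=0$ and $\mc C$ is linear, it passes (D1) and (D2) exactly if $(e+\delta,z')$ does. In that case the decoder finds $c'=c+c_\delta$ and outputs $\Dec_1(\alpha+a)$, which is $m$ if $a=0$. Hence the two values can only differ if one of the following events occurs:
\begin{enumerate}[label=(\alph*)]
    \item $\Lambda_z(x)=(*,*)$ and $F(x,z)$ passes (D1);
    \item the second rule applies, the shift $a$ is nonzero, and $\Dec_1(\alpha+a)\neq\bot$.
\end{enumerate}
Event (a) has probability at most $24\cdot2^{-2\lambda}$ by Proposition \ref{prop:light}. Since Proposition \ref{prop:outer} holds for every color,
\begin{equation}\label{eq:indep}
    \bigl(\alpha,e,\Lambda_z(x)\bigr)\approx_\xi\bigl(\alpha,e,\Lambda_z(X)\bigr).
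\end{equation}
Event (b) is determined by this triple. On the right-hand side of \eqref{eq:indep}, the shift is independent of $\alpha=\Enc_1(m)$. By Fact \ref{fact:AMD}, event (b) therefore has probability at most $(\kappa+1)2^{-\sigma}+\xi$. Relation \eqref{eq:indep} also gives $o(e,\Lambda_z(x))\approx_\xi O_F$.

Adding the cost of the truncation in (E2), we see that \eqref{eq:def} holds with error at most
\[
    24\cdot2^{-2\lambda}+(\kappa+1)2^{-\sigma}+2\xi+\exp(-K/6)\leq25\cdot2^{-2\lambda}\leq2^{-\lambda}.
\]
Together with Lemma \ref{lem:rate}, this proves the theorem.\qed

\begin{thebibliography}{99}

\bibitem{AGMPP} S.~Agrawal, D.~Gupta, H.~K.~Maji, O.~Pandey and M.~Prabhakaran. A rate-optimizing compiler for non-malleable codes against bit-wise tampering and permutations. In \textit{TCC}, 2015.

\bibitem{BDGMT} M.~Ball, D.~Dachman-Soled, S.~Guo, T.~Malkin and L.-Y.~Tan. Non-malleable codes for small-depth circuits. In \textit{FOCS}, 2018.

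\bibitem{BDKM} M.~Ball, D.~Dachman-Soled, M.~Kulkarni and T.~Malkin. Non-malleable codes for bounded depth, bounded fan-in circuits. In \textit{EUROCRYPT}, 2016.

\bibitem{BGW} M.~Ball, S.~Guo and D.~Wichs. Non-malleable codes for decision trees. In \textit{CRYPTO}, 2019.

\bibitem{BSS} M.~Ball, R.~Shaltiel and J.~Silbak. Non-malleable codes with optimal rate for poly-size circuits. In \textit{EUROCRYPT}, 2024.

\bibitem{Beame} P.~Beame. A switching lemma primer. Technical report, University of Washington, 1994.

\bibitem{BIL} C.~Beck, R.~Impagliazzo and S.~Lovett. Large deviation bounds for decision trees and sampling lower bounds for $\mathsf{AC}^0$-circuits. In \textit{FOCS}, 2012.

\bibitem{Braverman} M.~Braverman. Polylogarithmic independence fools $\mathsf{AC}^0$ circuits. \textit{J. ACM} 57, 2010.

\bibitem{CL} E.~Chattopadhyay and X.~Li. Non-malleable codes and extractors for small-depth circuits, and affine functions. In \textit{STOC}, 2017.

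\bibitem{CG_capacity} M.~Cheraghchi and V.~Guruswami. Capacity of non-malleable codes. In \textit{ITCS}, 2014. arXiv:1309.0458.

\bibitem{CG_bitwise} M.~Cheraghchi and V.~Guruswami. Non-malleable coding against bit-wise and split-state tampering. In \textit{TCC}, 2014. arXiv:1309.1151.

\bibitem{CDFPW} R.~Cramer, Y.~Dodis, S.~Fehr, C.~Padr\'o and D.~Wichs. Detection of algebraic manipulation with applications to robust secret sharing and fuzzy extractors. In \textit{EUROCRYPT}, 2008.

\bibitem{DI} B.~Dubrov and Y.~Ishai. On the randomness complexity of efficient sampling. In \textit{STOC}, 2006.

\bibitem{DPW} S.~Dziembowski, K.~Pietrzak and D.~Wichs. Non-malleable codes. \textit{J. ACM} 65, 2018.

\bibitem{FMVW} S.~Faust, P.~Mukherjee, D.~Venturi and D.~Wichs. Efficient non-malleable codes and key-derivation for poly-size tampering circuits. In \textit{EUROCRYPT}, 2014.

\bibitem{FKKS} C.~Freitag, I.~Komargodski, M.~Kondapaneni and J.~Silbak. Improved rate for non-malleable codes and time-lock puzzles. In \textit{ITCS}, 2026, article 62.

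\bibitem{GMW} D.~Gupta, H.~K.~Maji and M.~Wang. Explicit rate-1 non-malleable codes for local tampering. In \textit{CRYPTO}, 2019.

\bibitem{HLV} E.~Haramaty, C.~H.~Lee and E.~Viola. Bounded independence plus noise fools products. \textit{SIAM J. Comput.} 47, 2018.

\bibitem{HS} P.~Harsha and S.~Srinivasan. On polynomial approximations to $\mathsf{AC}^0$. \textit{Random Structures Algorithms} 54, 2019.

\bibitem{Hastad} J.~H\aa stad. Almost optimal lower bounds for small depth circuits. In \textit{STOC}, 1986.

\bibitem{Li} X.~Li. Two source extractors for asymptotically optimal entropy, and (many) more. In \textit{FOCS}, 2023. arXiv:2303.06802.

\bibitem{LV} S.~Lovett and E.~Viola. Bounded-depth circuits cannot sample good codes. \textit{Comput. Complexity} 21, 2012.

\bibitem{ODonnell} R.~O'Donnell. \textit{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{OW} L.~H.~Ozarow and A.~D.~Wyner. Wire-tap channel II. \textit{AT\&T Bell Labs Tech. J.} 63, 1984.

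\bibitem{Shoup} V.~Shoup. New algorithms for finding irreducible polynomials over finite fields. \textit{Math. Comp.} 54, 1990.

\bibitem{Tal} A.~Tal. Tight bounds on the Fourier spectrum of $\mathsf{AC}^0$. In \textit{CCC}, 2017.

\bibitem{Viola} E.~Viola. Extractors for circuit sources. \textit{SIAM J. Comput.} 43, 2014.

\bibitem{WB} M.~Wiese and H.~Boche. Mosaics of combinatorial designs for information-theoretic security. \textit{Des. Codes Cryptogr.} 90, 2022. arXiv:2102.00983.

\end{thebibliography}

\end{document}
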